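\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc Arbitrary band structures for the system of Maxwell equations in periodic composite media with high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
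We determine which dispersion relations can be approximated by three-dimensional non-magnetic dielectric crystals when the contrast is unrestricted. Take any finite ordered family of continuous, even, non-negative functions on the Brillouin zone, of which the lowest two vanish at the origin. We show that it is a uniform limit of the lowest band functions of composites of two isotropic materials, and that no other families are such limits. Where the prescribed bands are smooth and simple, their derivatives are approximated as well. Within a bounded window the spectrum can be prescribed exactly. The basis for these results is a description of the closure of the set of all non-magnetic Maxwell operators, periodic or not, in the norm-resolvent topology.
\end{abstract}

\section{Introduction}

The band functions of a periodic dielectric determine its forbidden frequencies, its group velocities and the way it refracts light. Their asymptotics for a given geometry and a large contrast is well understood for scalar equations, see \cite{FK}, \cite{HL}, \cite{Zhikov}, and has been studied for the Maxwell system in \cite{BBF}, \cite{CC}, \cite{LVJA}. Cherednichenko and Cooper \cite{CC} consider an $\eta$-periodic array of inclusions with permittivity of order $\eta^{-2}$. They show that the spectrum of the two-scale limit problem is approximated by the spectra of the composites, and they find in it ``weak band gaps'', which have no analogue for polarised waves. The two-scale limit accounts for quasimomenta near zero, and the description of the whole spectrum is left open in \cite{CC}. Behind such studies lies the converse question, which is the one that matters for design: \emph{which band structures can a dielectric composite have?}

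The available answers concern either other equations or a small part of the band structure. Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues of a Laplacian. For scalar periodic operators finitely many gaps can be prescribed asymptotically, see \cite{Khr}, \cite{KhrKhr}, which has applications to two-dimensional photonic crystals. Entire dispersion relations have been prescribed for one- and two-dimensional spring--mass lattices with long-range links \cite{Kazemi}, \cite{Paul}. For the three-dimensional Maxwell system, Filonov \cite{Filonov} opened gaps using a variable magnetic permeability, and non-magnetic media with gaps are announced in \cite{AGQ}. Augenstein \cite{Aug} encodes sparse linear systems in the response of a dielectric cavity at one frequency. In a related direction, Camar-Eddine and Seppecher found all Mosco limits of three-dimensional diffusion energies \cite{CES1} and elastic energies \cite{CES2}. The former are constrained by the maximum principle, while the latter only have to be objective. Milton and Seppecher \cite{MS} began a similar programme for electromagnetism, working formally, at a fixed frequency, with extreme values of both permittivity and permeability.

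Here we answer the above question in the scaling of \cite{CC}. Apart from continuity, time-reversal symmetry and the presence of two acoustic branches, there is no restriction at all on the limits of the band functions. It suffices to use one isotropic dielectric in vacuum. We deduce this from a description of all norm-resolvent limits of non-magnetic Maxwell operators. The convergence is uniform in the quasimomentum, so the composites have no spectrum in a bounded window other than near the prescribed bands. We then make the spectrum exact, and we show that group velocities and effective masses converge too.

Our inclusions are closed wires. The main point is that a single wire, wound many times along a random path, acts as one oscillator whose magnetic field is any given solenoidal field. Any finite number of such wires, and all their periodic shifts, can occupy the same region without touching. The use of thin fibres to produce non-local interactions is well known, see \cite{BB}, \cite{CES1}, \cite{CES2}. We also borrow the edge elements of N\'ed\'elec \cite{Ned}, the sampling argument of Maurey \cite{Pisier}, polygons similar to the cube diagrams of knot theory \cite{BL}, and the idea of \cite{CdV} that a topological argument turns approximate spectral data into exact data.

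\section{Problem formulation and main results}

We write $L^2$ for the complex space $[L^2(\RR^3)]^3$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $P$ for the orthogonal projection onto solenoidal fields. For a self-adjoint operator $M$ we set $M[u]:=\langle Mu,u\rangle$. An operator is called \emph{real} if it commutes with complex conjugation, and \emph{periodic} if it commutes with shifts by $\ZZ^3$.

A \emph{permittivity} is a measurable function $\ep$ on $\RR^3$, with values in the real symmetric matrices, such that $cI\le\ep\le c^{-1}I$ for some $c\in(0,1]$. The permeability is equal to one. The Maxwell operator $A_\ep=\curl\ep^{-1}\curl$ is defined in $PL^2$ by the form
\[
\int_{\RR^3}\ep^{-1}\curl H\cdot\overline{\curl H},\qquad H\in PL^2\cap[H^1(\RR^3)]^3,
\]
and we put $R_\ep:=(A_\ep+I)^{-1}P$. In particular, $R_1=(I-\Delta)^{-1}P$. The permittivities that we construct are scalar and take two values:
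\begin{equation}\label{twophase}
\ep_\eta(x)=\begin{cases}\kappa,&x\in\Omega,\\ \eta^2,&x\notin\Omega.\end{cases}
\end{equation}
For periodic $\Omega$, a dilation shows that $A_{\ep_\eta}$ is unitarily equivalent to the Maxwell operator of the $\eta$-periodic composite with permittivity $\kappa\eta^{-2}$ in $\eta\Omega$ and $1$ elsewhere. This is the scaling of \cite{CC}.

Let $Q:=[0,1)^3$ and $Q':=\RR^3/(2\pi\ZZ)^3$. The Floquet transform
\[
u\mapsto\sum_{z\in\ZZ^3}e^{-\ii\theta\cdot z}u(x+z),\qquad x\in Q,\ \ \theta\in Q',
\]
decomposes each periodic operator $M$ into fibres $M(\theta)$ acting in $[L^2(Q)]^3$, see \cite{Kuchment}. For periodic $\ep$ and $\theta\ne0$, let $\lambda_1^\ep(\theta)\le\lambda_2^\ep(\theta)\le\dots$ be the eigenvalues of $A_\ep(\theta)$ in the range of $P(\theta)$. These \emph{band functions}, which are the squared frequencies, extend continuously to $\theta=0$. The spectrum ${\rm Sp}(A_\ep)$ is the union of their ranges.

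By a \emph{band diagram} of order $N\ge2$ we mean a family of continuous functions on $Q'$ such that
\begin{equation}\label{diagram}
0\le\lambda_1\le\dots\le\lambda_N,\qquad\lambda_j(-\theta)=\lambda_j(\theta),\qquad\lambda_1(0)=\lambda_2(0)=0.
\end{equation}

\begin{thm}\label{thm:bands}
A family $\lambda_1,\dots,\lambda_N$ is a uniform limit of the first $N$ band functions of periodic permittivities if and only if it is a band diagram. More precisely, let a band diagram and $\delta>0$ be given. Then:

1) There exist $\kappa>0$ and a periodic set $\Omega$, made of disjoint polyhedral solid tori, such that for all sufficiently small $\eta$ one has
\[
\max_{Q'}\bigl|\lambda_j^{\ep_\eta}-\lambda_j\bigr|<\delta,\quad j=1,\dots,N,\qquad\quad\min_{Q'}\lambda_{N+1}^{\ep_\eta}>\delta^{-1}.
\]

2) Suppose that $\lambda_1,\dots,\lambda_N$ are smooth, and distinct at each point, on an open set $U\subset Q'\setminus\{0\}$. Let $U'\subset U$ be compact and $p\in\mathbb N$. Then $\kappa$ and $\Omega$ can be chosen so that, for all sufficiently small $\eta$, one also has $\|\lambda_j^{\ep_\eta}-\lambda_j\|_{C^p(U')}<\delta$, $j=1,\dots,N$.
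\end{thm}

At the level of spectra the error can be removed.

\begin{thm}\label{thm:exact}
Let $0<b_2<a_3<b_3<\dots<a_N<b_N<L$. There exists $\kappa>0$ such that for each sufficiently small $\eta$ there is a periodic set $\Omega$ for which
\[
{\rm Sp}(A_{\ep_\eta})\cap[0,L]=[0,b_2]\cup[a_3,b_3]\cup\dots\cup[a_N,b_N].
\]
\end{thm}

The following result underlies both statements. Let $\fB_0$ be the set of integral operators in $L^2$ whose matrix kernels are bounded, uniformly continuous, and vanish when $|x-y|$ is sufficiently large. Let $\fB$ be its closure in the operator norm. We show below that a periodic operator belongs to $\fB$ exactly when its fibres are compact and depend continuously on $\theta\in Q'$. Define
\[
\cR:=\bigl\{R:\ R\ \text{is real},\quad0\le R\le P,\quad R-R_1\in\fB\bigr\}.
\]

\begin{thm}\label{thm:closure}
The closure in the operator norm of the set $\{R_\ep:\ep\text{ is a permittivity}\}$ is $\cR$. Moreover, for all $R\in\cR$ and $\delta>0$ there exist $\kappa$ and $\Omega$ such that $\|R_{\ep_\eta}-R\|<\delta$ for all sufficiently small $\eta$. If $R$ is periodic, then $\Omega$ can be chosen periodic.
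\end{thm}

In the strong topology the condition $R-R_1\in\fB$ disappears, which gives the counterpart of \cite{CES2} for the Maxwell system.

\begin{corollary}\label{cor:strong}
Every real non-negative self-adjoint operator in $PL^2$ is a strong resolvent limit of Maxwell operators with permittivities of the form \eqref{twophase}.
\end{corollary}

\begin{remark}\rm
The small parameter in \eqref{twophase} is necessary, since $\ep\ge I$ implies $\lambda_j^\ep\le\lambda_j^1$. Thus, for a dielectric in vacuum with a fixed period, Theorem \ref{thm:bands} prescribes the band diagram up to a small common factor. We make no claim about bounded contrast. Our inclusions may be knotted and may extend over many cells, and their complement is not simply connected, in contrast to the assumption in \cite{CC}.
\end{remark}

\section{On the class of limit operators}

\subsection{Equivalent formulation in terms of the electric field}

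Let $B:=\curl(-\Delta)^{-1}$. We call $u\in L^2$ \emph{admissible} if $u=\curl E$ for some $E\in L^2$. In this case $u\in PL^2$ and $Bu=PE$, so that $\curl Bu=u$ and $\|\nabla Bu\|=\|u\|$. For admissible $u$ we set
\[
k_\ep(u):=\inf\Bigl\{\int_{\RR^3}\ep E\cdot\overline E:\ E\in L^2,\ \curl E=u\Bigr\}.
\]
This is the quadratic form of $A_\ep^{-1}$, and it is non-decreasing in $\ep$. We use the standard dual variational principle.

\begin{lem}\label{lem:dual}
For $g\in PL^2$ one has $R_\ep[g]=\min_u\bigl(\|g-u\|^2+k_\ep(u)\bigr)$, the minimum being over admissible $u$. It is attained at $u=g-R_\ep g$.
\end{lem}

\begin{proof}
With $H:=R_\ep g$ and $u=\curl E$ we have
\[
R_\ep[g]=2\Rea\langle g-u,H\rangle-\|H\|^2+2\Rea\langle E,\curl H\rangle-\langle\ep^{-1}\curl H,\curl H\rangle\le\|g-u\|^2+\langle\ep E,E\rangle.
\]
Equality holds for $E=\ep^{-1}\curl H$, in which case $\curl E=g-H$.
\end{proof}

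\subsection{Analysis of the class $\cR$}

The set $\fB_0$ is closed under products, adjoints and complex conjugation, so $\fB$ is a $C^*$-algebra. It contains all compact operators. It also contains the Fourier multipliers with continuous symbols vanishing at infinity, as these are limits of convolutions with $C_0^\infty$ functions.

A periodic $M\in\fB$ is a limit of periodic elements of $\fB_0$. Indeed, take $M'\in\fB_0$ with $\|M-M'\|\le\delta$ and average its shifts over growing cubes in $\ZZ^3$. By the Arzel\`a--Ascoli theorem, a subsequence of the averaged kernels converges locally uniformly to the kernel of a periodic $M''\in\fB_0$, and $\|M-M''\|\le\delta$. The fibres of $M''$ form a trigonometric polynomial in $\theta$ with compact coefficients, so the fibres of $M$ are compact and continuous. Conversely, by Fej\'er's theorem, a continuous family of compact operators is a uniform limit of trigonometric polynomials whose coefficients have smooth kernels supported inside $Q\times Q$. Such polynomials are the fibres of elements of $\fB_0$.

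\begin{lem}\label{lem:nec}
1) For every permittivity one has $R_\ep\in\cR$.

2) If $\ep$ is periodic, its first $N$ band functions form a band diagram.

3) If periodic permittivities $\ep^t$ have a common constant $c$ and depend continuously on $t$ in $L^1(Q)$, then $R_{\ep^t}$ is norm-continuous in $t$.
\end{lem}

\begin{proof}
1) Clearly $R_\ep$ is real and $0\le R_\ep\le P$. Put $G:=(I-\Delta)^{-1/2}$, $X:=\curl G$ and $Y:=I+X^*(\ep^{-1}-I)X$. As $\|X\|\le1$, we have $Y\ge cI$. The operator $Y$ commutes with $P$ and equals the identity on gradients. For $w\in PL^2$, the form of $A_\ep+I$ takes the value $Y[w]$ at $Gw$. Therefore
\begin{equation}\label{factor}
D:=R_\ep-R_1=G(Y^{-1}-I)G.
\end{equation}
Say that a bounded operator has finite range if it enlarges supports by at most a fixed distance. The norm limits of such operators form a unital $C^*$-algebra. This algebra contains $\ep^{-1}$. It contains $X$ too: the symbol of $X$ is bounded and Lipschitz, hence is the uniform limit of its mollifications by kernels with compactly supported Fourier transforms. So the algebra contains $Y$ and $Y^{-1}$. Finally, $G$ is a limit of convolutions $G'$ with $C_0^\infty$ functions, and $G'ZG'\in\fB_0$ whenever $Z$ has finite range. Thus $D\in\fB$.

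2) The numbers $(1+\lambda_j^\ep(\theta))^{-1}$ are the non-zero eigenvalues of $R_\ep(\theta)=R_1(\theta)+D(\theta)$. They are continuous for $\theta\neq0$, and even because $R_\ep$ is real. For small $\theta\ne0$ write
\begin{equation}\label{split}
R_1(\theta)=(1+|\theta|^2)^{-1}\Pi(\theta)+R_1'(\theta),
\end{equation}
where $\Pi(\theta)$ projects onto $\{e^{\ii\theta\cdot x}v:v\cdot\theta=0\}$. Then $R_1'$ is continuous at zero, and $R_1'(0)$ annihilates constant fields. So does $D(0)$, because $D(\theta)$ annihilates the gradient $e^{\ii\theta\cdot x}\theta$ and the direction of $\theta$ is arbitrary. Hence, up to $o(1)$ as $\theta\to0$, the operator $R_\ep(\theta)$ is the orthogonal sum of a projection of rank two and the fixed operator $R_1'(0)+D(0)$. Its eigenvalues thus have limits, the first two being $1$. The limits are positive since $\lambda_j^\ep\le c^{-1}\lambda_j^1$.

3) The fibres $G(\theta)$, $X(\theta)$ are norm-continuous, $G(\theta)$ is compact, and $Y(\theta)^{-1}$ is bounded and strongly continuous in $(t,\theta)$. Hence the fibres of \eqref{factor} are norm-continuous in $(t,\theta)$. It remains to use the compactness of $Q'$.
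\end{proof}

Let $\Pi_\rho$ be the projection onto fields whose Fourier transform is supported in $\{|\xi|\le\rho\}$.

\begin{lem}\label{lem:low}
If $R\in\cR$, then $\|(P-R)\Pi_\rho\|\to0$ as $\rho\to0$.
\end{lem}

\begin{proof}
Since $\|(P-R_1)\Pi_\rho\|\le\rho^2$, it suffices to consider $D:=R-R_1=DP$. Put $D_\xi:=e^{-\ii\xi\cdot x}De^{\ii\xi\cdot x}$. Then $\|D_\xi-D\|\to0$ as $\xi\to0$, because this holds in $\fB_0$ by the Schur test. Let $u=\Pi_\rho u$ be parallel to a coordinate vector $e_j$, and let $\xi_0:=\rho^{1/2}e_j$. The symbol $P_\xi$ of $P$ annihilates $\xi$, so for $|\xi-\xi_0|\le\rho$ we have $|P_\xi e_j|=\rho^{-1/2}|P_\xi(\xi_0-\xi)|\le\rho^{1/2}$. Hence $\|Pe^{\ii\xi_0\cdot x}u\|\le\rho^{1/2}\|u\|$, and
\[
\|Du\|\le\bigl(\|D-D_{\xi_0}\|+\rho^{1/2}\|D\|\bigr)\|u\|.
\]
Summing over the three components gives the claim.
\end{proof}

For $R\in\cR$ and $\sigma\in(0,1)$ define
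\begin{equation}\label{defM}
s:=1-\sigma,\qquad\widetilde R:=R-R_1+(I-\Delta)^{-1},\qquad M:=s\widetilde R\,(I-s\widetilde R)^{-1}.
\end{equation}
The operator $\widetilde R$ belongs to $\fB$, and it equals $R$ on solenoidal fields and $(I-\Delta)^{-1}$ on gradients. So $0\le\widetilde R\le I$, and $M$ is a real non-negative element of $\fB$ that commutes with $P$.

\begin{prop}\label{prop:reduce}
Choose $\rho\in(0,1]$ so that $\|(P-R)\Pi_\rho\|\le\sigma$, and put $\delta_0:=\sigma\rho^2$. If
\begin{equation}\label{sandwich}
M[u]-\delta_0\|u\|^2\le k_\ep(u)\le M[u]+\delta_0\|u\|^2+\delta_0\|Bu\|^2
\end{equation}
for all admissible $u$, then $\|R_\ep-R\|\le6\sigma$.
\end{prop}

\begin{proof}
Let $g\in PL^2$, $\|g\|=1$, and $v:=g-sRg=(I+M)^{-1}g$. For all $u\in PL^2$,
\[
\|g-u\|^2+M[u]=sR[g]+(I+M)[u-v].
\]
The minimiser in Lemma \ref{lem:dual} has norm at most one, whence $R_\ep[g]\ge sR[g]-\delta_0\ge R[g]-2\sigma$. For the upper bound take $u:=v-\Pi_\rho v$. This field is admissible, $\|u\|\le1$, $\|Bu\|\le\rho^{-1}$, and
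\[
\|u-v\|=\|\Pi_\rho(P-R+\sigma R)g\|\le2\sigma.
\]
As $\|I+M\|\le\sigma^{-1}$, Lemma \ref{lem:dual} yields $R_\ep[g]\le R[g]+4\sigma+\delta_0+\delta_0\rho^{-2}\le R[g]+6\sigma$. Both $R_\ep$ and $R$ vanish on gradients, so the claim follows.
\end{proof}

We next break $M$ into pieces of rank one. For real compactly supported $m_1,\dots,m_K\in L^2$ and a set $\cI\subset\{1,\dots,K\}\times\ZZ^3$, put
\begin{equation}\label{defMI}
M_\cI:=\sum_{(k,z)\in\cI}\langle\,\cdot\,,m_k^z\rangle\,m_k^z,\qquad m_k^z(x):=m_k(x-z).
\end{equation}
If fields $d_z$, $z\in\ZZ^3$, are supported in the balls of radius $\varrho$ centred at $z$, then
\begin{equation}\label{bessel}
\sum_z|\langle u,d_z\rangle|^2\le(2\varrho+1)^3\sup_z\|d_z\|^2\,\|u\|^2.
\end{equation}
Hence $M_\cI$ is bounded. It depends continuously on $m_1,\dots,m_K\in L^2$, in the operator norm and uniformly in $\cI$, as long as the supports stay in a fixed ball.

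\begin{lem}\label{lem:library}
Every real non-negative $M\in\fB$ is a norm limit of operators of the form \eqref{defMI}. If $M$ is periodic, one can take $\cI=\{1,\dots,K\}\times\ZZ^3$.
\end{lem}

\begin{proof}
Approximate $M^{1/2}$ by a real $S\in\fB_0$, periodic if $M$ is, with kernel $S(x,y)$. For $q\in\mathbb N$, let $S_q$ have the kernel $S(x,\nu)$ when $y\in\nu+q^{-1}Q$, $\nu\in q^{-1}\ZZ^3$. By the Schur test $S_q\to S$ in norm, and
\[
S_qS_q^*=\sum_{\nu}\sum_{i=1}^3\langle\,\cdot\,,m_{\nu,i}\rangle\,m_{\nu,i},\qquad m_{\nu,i}:=q^{-3/2}S(\cdot,\nu)e_i.
\]
Fix a large $q$ and write $\nu=z+\nu'$, $z\in\ZZ^3$, $\nu'\in Q$. In the periodic case the fields $m_{\nu,i}(\cdot+z)$ do not depend on $z$, and we are done. In general they are supported in one ball and form a relatively compact subset of $L^2$. Replace each of them by a nearest element of a fine finite net of this subset. By \eqref{bessel} the error is small. The resulting operator has the form \eqref{defMI}, where the label $k$ records $\nu'$, $i$ and the element of the net.
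\end{proof}

\subsection{Examples of limit operators with prescribed band functions}

The polarisation plane of the acoustic modes has no limit at $\theta=0$. We show that this puts no restriction on the band functions.

\begin{prop}\label{prop:frame}
For each $N\ge2$ there are orthonormal fields $u_1(\theta),\dots,u_N(\theta)$ in the range of $P(\theta)$, smooth in $\theta\in Q'\setminus\{0\}$, such that for every band diagram the formula
\begin{equation}\label{target}
R(\theta)=\sum_{j=1}^N\frac{\langle\,\cdot\,,u_j(\theta)\rangle\,u_j(\theta)}{1+\lambda_j(\theta)}
\end{equation}
defines a periodic element of $\cR$.
\end{prop}

\begin{proof}
For small $\theta\ne0$ put $\hat\theta:=\theta/|\theta|$ and
\[
v:=e_1-\hat\theta_1\hat\theta+\ii\,e_3\times\hat\theta,\qquad v_1:=v/|v|,\qquad v_2:=\ii\,\hat\theta\times\overline{v_1}.
\]
Here $|v|^2=2-\hat\theta_1^2-\hat\theta_3^2\ge1$. The vectors $v_1,v_2$ are orthonormal and orthogonal to $\theta$, and $v_j(-\theta)=\overline{v_j(\theta)}$.

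Take real orthonormal solenoidal fields $f_1,\dots,f_N$, smooth and compactly supported in the interior of $Q$. They have zero mean and lie in the range of every $P(\theta)$. Let $0\le\zeta\le1$ be a smooth even function, equal to one near $\theta=0$ and supported in $\{|\theta|<\rho_0\}$. Consider the fields
\[
\zeta(\theta)e^{\ii\theta\cdot x}v_j(\theta)+(1-\zeta(\theta))f_j,\quad j=1,2,\qquad\quad f_j,\quad j=3,\dots,N.
\]
Since $\langle f_i,e^{\ii\theta\cdot x}v_j\rangle=O(|\theta|)$, their Gram matrix differs by $O(\rho_0)$ from a diagonal matrix with entries at least $1/2$. For small $\rho_0$ the Gram--Schmidt process therefore gives smooth orthonormal $u_j$ with $u_j(-\theta)=\overline{u_j(\theta)}$. Hence $R$ is real and $0\le R\le P$.

Near zero $u_j=e^{\ii\theta\cdot x}v_j$ for $j=1,2$, while $u_j\to f_j$ as $\theta\to0$ for $j\ge3$. By \eqref{diagram}, the first two terms of \eqref{target} sum to $\Pi(\theta)+o(1)$. In view of \eqref{split}, the compact operator $R(\theta)-R_1(\theta)$ extends continuously to $\theta=0$. Thus $R-R_1\in\fB$.
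\end{proof}

\section{Construction of the inclusions}

In this section we realise the operators \eqref{defMI}, using one wire for each term of the sum.

\begin{prop}\label{prop:synth}
Let $m_1,\dots,m_K\in L^2$ be real and compactly supported. There is a ball $\cB$ with the following property. For every $\delta>0$ there exist polyhedral solid tori $T_1,\dots,T_K\subset\cB$ and constants $\kappa,C_*>0$ such that the closed sets $T_k+z$, $z\in\ZZ^3$, are pairwise disjoint and, for all $\cI$ and $\eta>0$, the permittivity \eqref{twophase} with $\Omega=\bigcup_{(k,z)\in\cI}(T_k+z)$ satisfies
\begin{equation}\label{synth}
M_\cI[u]-\delta\|u\|^2\le k_{\ep_\eta}(u)\le M_\cI[u]+\delta\|u\|^2+C_*\eta^2\|Bu\|^2
\end{equation}
for all admissible $u$.
\end{prop}

\subsection{Electric energy of a single wire}

Let $\chi_r$ be $r^{-3}$ times the characteristic function of $[0,r]^3$. Denote by $[a,b]$ the vector measure carried by the segment from $a$ to $b$, equal to the unit tangent times the length element.

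A \emph{wire} of thickness $r$ is a union $T$ of closed cubes $C_i=v_i+[0,r]^3$, $i\in\ZZ/\ell\ZZ$, $\ell>8$. Here the points $v_i\in r\ZZ^3$ are distinct, $|v_{i+1}-v_i|=r$, and $C_i\cap C_j=\emptyset$ unless $i$ and $j$ differ by at most two. The cube $C_i$ is \emph{straight} if $v_{i+1}-v_i=v_i-v_{i-1}$, and is a \emph{bend} otherwise. We assume that the number $\beta$ of bends is less than $\ell$. The unit current in $T$ and the corresponding voltage are
\[
J_T:=\sum_iJ_i,\qquad J_i:=\chi_r*[v_i,v_{i+1}],\qquad V_T(E):=\int E\cdot J_T.
\]
The field $J_T$ is solenoidal. The term $J_i$ is supported in $C_i\cup C_{i+1}$, has integral $v_{i+1}-v_i$, and satisfies $\|J_i\|^2\le r^{-1}$. The mean of $|J_T|^2$ equals $r^{-4}$ on a straight cube and $\frac23r^{-4}$ on a bend. Hence $\|J_T\|^2\le\ell/r$, and
\begin{equation}\label{lower}
\int_T|E|^2\ge\frac r\ell\,|V_T(E)|^2.
\end{equation}
The next lemma shows that this bound is almost attained after subtracting a gradient.

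\begin{lem}\label{lem:wire}
For every $E\in[H^1(\RR^3)]^3$ there is a Lipschitz function $\varphi$, supported within distance $r$ of $T$, such that
\[
\|E-\nabla\varphi\|_{L^2(T)}\le\Bigl(\frac r{\ell-\beta}\Bigr)^{1/2}|V_T(E)|+Cr\|\nabla E\|_{L^2(T)},\qquad\|\nabla\varphi\|\le C_T\|E\|_{L^2(T)}.
\]
The constant $C$ is absolute, and $C_T$ depends only on the wire, up to shifts.
\end{lem}

\begin{proof}
Let the index run over $\ZZ$, with $C_{i+\ell}=C_i$. Let $x_i$ be the centre of $C_i$ and $E_i$ the mean of $E$ over $C_i$. Define
\[
c_0:=0,\qquad c_{i+1}-c_i:=\int E\cdot J_i,\qquad p_i(x):=c_i+E_i\cdot(x-x_i).
\]
Then $p_{i+\ell}=p_i+V_T(E)$ and
\[
p_{i+1}-p_i=\int(E-E_i)\cdot J_i+(E_{i+1}-E_i)\cdot(x-x_{i+1}).
\]
Let $d_j$ be the $L^2$-norm of $\nabla E$ on $C_{j-2}\cup\dots\cup C_{j+2}$. The Poincar\'e inequality on the boxes $C_i\cup C_{i+1}$ gives
\begin{equation}\label{local}
\|E-E_i\|_{L^2(C_j)}\le Crd_j,\qquad\max_{C_j}|p_i-p_j|\le Cr^{1/2}d_j,\qquad|i-j|\le2.
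\end{equation}

Divide the $\ell$ functions $(1-2r^{-1}{\rm dist}(x,C_i))_+$ by their sum. We obtain a partition of unity $\psi_i$ on $T$, with $|\nabla\psi_i|\le C/r$, such that $\psi_i=0$ on $C_j$ unless the two cubes touch. On $C_j$ put $\Phi_j:=\sum_{|i-j|\le2}\psi_ip_i$. Since $\ell>8$, we have $\Phi_j=\Phi_{j'}$ on $C_j\cap C_{j'}$ for $|j-j'|\le2$. Also $\Phi_{j+\ell}=\Phi_j+V_T(E)$. On $C_j$,
\[
\nabla\Phi_j-E=\sum_{|i-j|\le2}\bigl(\psi_i(E_i-E)+(p_i-p_j)\nabla\psi_i\bigr),
\]
so that $\|\nabla\Phi_j-E\|_{L^2(C_j)}\le Crd_j$ by \eqref{local}.

Next define functions $\Theta_j$ on $C_j$ that agree on the common faces of consecutive cubes, are constant on bends, and grow linearly along the wire by $(\ell-\beta)^{-1}$ across each straight cube. As $C_{j-1}\cap C_{j+1}\subset C_j$, they agree on $C_j\cap C_{j'}$ for $|j-j'|\le2$. Furthermore,
\[
\Theta_{j+\ell}=\Theta_j+1,\qquad\sum_{j=1}^\ell\|\nabla\Theta_j\|^2_{L^2(C_j)}=\frac r{\ell-\beta}.
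\]
Thus $\varphi:=\Phi_j-V_T(E)\Theta_j$ is a single-valued Lipschitz function on $T$. The first estimate follows from $\sum_{j=1}^\ell d_j^2\le5\|\nabla E\|_{L^2(T)}^2$.

Finally, $E\mapsto\varphi$ is a bounded linear map of finite rank on $[L^2(T)]^3$. Extending the elements of a basis of its range to Lipschitz functions supported near $T$, we obtain the second estimate.
\end{proof}

\subsection{Currents and magnetisations}

On compactly supported fields in $L^2$ we use the Hilbert norm
\[
\|J\|_{-1}^2:=\|(-\Delta)^{-1/2}J\|^2=\iint\frac{J(x)\cdot\overline{J(y)}}{4\pi|x-y|}\,dx\,dy.
\]
If $J$ is solenoidal, then $\|J\|_{-1}=\|BJ\|$.

\begin{lem}\label{lem:potential}
Let $\cB$ be a ball centred at the origin. There is a real linear map $\fm$, from solenoidal fields in $L^2$ supported in $\cB$ to fields supported in $2\cB$, such that
\[
\curl\fm J=J,\qquad P\fm J=BJ,\qquad\|\fm J\|\le C\|J\|_{-1}.
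\]
\end{lem}

\begin{proof}
The field $BJ$ is curl-free in the simply connected exterior of $\cB$, so there $BJ=\nabla\phi$. We normalise $\phi$ to have zero mean on $2\cB\setminus\cB$. Take a smooth function $\zeta$ equal to zero near $\overline\cB$ and to one outside $\frac32\cB$, and set $\fm J:=BJ-\nabla(\zeta\phi)$. The estimate follows from the Poincar\'e inequality on $2\cB\setminus\cB$.
\end{proof}

\subsection{Random winding: proof of Proposition \ref{prop:synth}}

Step 1. \emph{Lattice walks.} Let $h\le1/10$ be the reciprocal of an integer. For a face $F$ of the grid $h\ZZ^3$, with normal $\nu_F\in\{e_1,e_2,e_3\}$ and surface measure $\delta_F$, Stokes' theorem says that $\curl(\nu_F\delta_F)$ is the unit current along $\partial F$. For each $i$, the functions $h\chi_h*\delta_F$ with $\nu_F=e_i$ form a partition of unity whose supports have diameter $O(h)$. Approximating $m_k$ first by continuous fields, we see that for a small $h$ and a large $d\in\mathbb N$ there are finite sums
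\[
m_k'=d^{-1}\sum_Fn_{k,F}\,\nu_F\,\chi_h*\delta_F,\qquad n_{k,F}\in\ZZ,
\]
as close to $m_k$ in $L^2$ as we wish. We fix them so that replacing $m_k$ by $m_k'$ changes every $M_\cI$ by less than $\delta/2$.

For each $k$ form a closed nearest-neighbour walk in $h\ZZ^3$ as follows. For each $F$ in the sum, go from the origin to a corner of $F$ by a shortest path, go round $\partial F$ with multiplicity $n_{k,F}$, and return by the same path. Closed walks have even length, so by adding steps back and forth we give all $K$ walks the same length $\Lambda\ge2$. Their vertices $w_j^k$, $j\in\ZZ/\Lambda\ZZ$, satisfy
\begin{equation}\label{walk}
\chi_h*\sum_{j=1}^\Lambda[w_j^k,w_{j+1}^k]=d\,\curl m_k'.
\end{equation}
The walks and the wires built below lie in a ball $\cB$ that depends only on the supports of the $m_k$. From now on $h$, $d$, $\Lambda$ are fixed, and an integer $n$ tends to infinity.

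\smallskip
Step 2. \emph{Disjoint wires.} Put $r:=h/n^3$. For $k=1,\dots,K$ and $j\in\ZZ/n\Lambda\ZZ$, choose independent random points $y_j^k$, each uniformly distributed on the finite set $r\ZZ^3\cap(w_j^k+[0,h)^3)$. Join $y_j^k$ to $y_{j+1}^k$ by three \emph{legs}, parallel to $e_1$, $e_2$, $e_3$ in this order. We obtain $K$ closed polygons, each of which follows its walk $n$ times. Let $T_k$ be the union of the cubes $v+[0,r]^3$ over the points $v\in r\ZZ^3$ of the $k$th polygon.

Consider the event that, for $i=1,2,3$, the $i$th coordinates of any two of the $Kn\Lambda$ points differ by at least $4r$ modulo $1$. Each coordinate takes $n^3$ values, of which another point excludes at most seven. So the event fails with probability at most $21(Kn\Lambda)^2n^{-3}\to0$.

Suppose that the event holds. Then all legs have length between $4r$ and $2h$. Writing $y^k_j=(a_j,b_j,c_j)$, the three legs from $y_j^k$ to $y_{j+1}^k$ lie on the lines
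\[
(\,\cdot\,,b_j,c_j),\qquad(a_{j+1},\,\cdot\,,c_j),\qquad(a_{j+1},b_{j+1},\,\cdot\,).
\]
For any two legs there is a coordinate that is constant on both. Suppose that one leg, shifted by $z\in\ZZ^3$, is at distance less than $4r$ from another in the maximum norm. Then the two values of that coordinate come from the same random point. By the list above, the legs belong to the same polygon and are equal or consecutive. Hence $|z|_\infty<4r+4h<1$, and so $z=0$.

Cubes placed on one leg, or on two consecutive legs, touch only if they are at most two steps apart. We conclude that each $T_k$ is a wire with $\beta=3n\Lambda$ bends, and that the sets $T_k+z$ are at distance at least $3r$ from each other.

\smallskip
Step 3. \emph{Lengths.} The number $\ell_k$ of steps of length $r$ in the $k$th polygon satisfies $r\ell_k=\sum_j|y_{j+1}^k-y_j^k|_1$, where $|\cdot|_1$ is the sum of the moduli of the coordinates. The summands are bounded by $4h$, and non-adjacent ones are independent. By symmetry they all have the same mean $\mu\in[h,3h]$, which depends on $n$ but not on $k$. Put $\bar\ell:=n\Lambda\mu/r$. By Chebyshev's inequality,
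\begin{equation}\label{lengths}
\ell_k/\bar\ell\to1\ \text{ in probability},\qquad\text{and also}\quad\beta/\bar\ell=3r/\mu\to0.
\end{equation}

Step 4. \emph{Currents.} Fix $k$ and write $J_{T_k}=\sum_jF_j$, where $F_j$ is the convolution of $\chi_r$ with the current along the three legs from $y_j^k$ to $y_{j+1}^k$. The current along one leg is a product of three factors, one for each coordinate. For the first leg it is
\[
e_1\bigl(\mathbf 1_{x_1>a_j}-\mathbf 1_{x_1>a_{j+1}}\bigr)\,\delta(x_2-b_j)\,\delta(x_3-c_j).
\]
The three factors are independent. Moreover, the uniform distribution on $\{0,r,\dots,h-r\}$ convolved with that on $[0,r]$ is the uniform distribution on $[0,h]$. Therefore the expectation of $F_j$ is the convolution of $\chi_h$ with the current along the three legs from $w_j^k$ to $w_{j+1}^k$. Two of these legs are trivial, so by \eqref{walk}
\[
\mathbb E\,F_j=\chi_h*[w_j^k,w_{j+1}^k],\qquad\mathbb E\sum_jF_j=nd\,\curl m_k'.
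\]
The contribution of one leg to $F_j$ is bounded by $r^{-2}$ and is supported in a box of size $r\times r\times1$. The integral of $|x-y|^{-1}$ in $y$ over such a box is at most $Cr^2\log(1/r)$. Hence $\|F_j\|_{-1}^2\le C\log(1/r)$. Non-adjacent $F_j$ are independent, so
\begin{equation}\label{variance}
\mathbb E\,\Bigl\|\frac1{nd}\sum_jF_j-\curl m_k'\Bigr\|_{-1}^2\le\frac{3n\Lambda\,C\log(1/r)}{n^2d^2}=O\Bigl(\frac{\log n}n\Bigr).
\end{equation}

By Steps 2--4, for each large $n$ we can fix the points $y_j^k$ so that the event of Step 2 holds, and so that $\ell_k/\bar\ell\to1$ and the norms in \eqref{variance} tend to zero for all $k$. Using Lemma \ref{lem:potential}, put
\[
m_k'':=m_k'+\fm\bigl((nd)^{-1}J_{T_k}-\curl m_k'\bigr).
\]
These fields are real and supported in $2\cB$, and
\begin{equation}\label{magnet}
J_{T_k}=nd\,\curl m_k'',\qquad\|m_k''-m_k'\|\to0.
\end{equation}
Let $M_\cI''$ be the operator \eqref{defMI} formed with the $m_k''$. For large $n$ we have $\|M_\cI''-M_\cI\|<2\delta/3$ for all $\cI$.

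\smallskip
Step 5. \emph{Energy estimates.} Set
\[
\kappa:=\frac{\bar\ell}{r\,n^2d^2},\qquad\text{so that}\qquad\kappa r^2=\frac{\Lambda\mu}{n\,d^2}\to0.
\]
If $E\in L^2$ and $\curl E=u\in L^2$, then \eqref{magnet} and integration by parts give
\[
V_{T_k+z}(E)=nd\,\bigl\langle u,m_k''(\cdot-z)\bigr\rangle.
\]
Summing \eqref{lower} over the wires in $\Omega$, we obtain
\[
k_{\ep_\eta}(u)\ge\min_k\bigl(\bar\ell/\ell_k\bigr)\,M_\cI''[u].
\]
For the opposite bound, apply Lemma \ref{lem:wire} to $Bu$ on each wire in $\Omega$. The resulting functions have disjoint supports. Let $\varphi$ be their sum and $E:=Bu-\nabla\varphi$. Then $\curl E=u$ and $\|E\|^2\le C_*\|Bu\|^2$, where $C_*$ depends only on $T_1,\dots,T_K$. By Minkowski's inequality and $\|\nabla Bu\|=\|u\|$,
\[
\Bigl(\kappa\int_\Omega|E|^2\Bigr)^{1/2}\le\max_k\Bigl(\frac{\bar\ell}{\ell_k-\beta}\Bigr)^{1/2}M_\cI''[u]^{1/2}+C(\kappa r^2)^{1/2}\|u\|.
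\]
The complement of $\Omega$ contributes at most $C_*\eta^2\|Bu\|^2$ to $\int\ep_\eta|E|^2$. The norms $\|M_\cI''\|$ are bounded uniformly in $n$ and $\cI$. In view of \eqref{lengths}, the estimate \eqref{synth} holds for every sufficiently large $n$. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
The set $\cR$ is closed, and it contains every $R_\ep$ by Lemma \ref{lem:nec}. Conversely, let $R\in\cR$ and $6\sigma<\min\{\delta,1\}$. Define $M$ by \eqref{defM}, and choose $\delta_0$ as in Proposition \ref{prop:reduce}, which is possible by Lemma \ref{lem:low}. Lemma \ref{lem:library} provides $M_\cI$ with $\|M-M_\cI\|<\delta_0/2$. Apply Proposition \ref{prop:synth} with accuracy $\delta_0/2$. Then \eqref{sandwich} holds whenever $C_*\eta^2\le\delta_0$, and so $\|R_{\ep_\eta}-R\|\le6\sigma$. If $R$ is periodic, then so is $M$, and we take the full index set $\cI$. The set $\Omega$ is then periodic.
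\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Let $A$ be the given operator and $R:=(A+I)^{-1}P$. Take real finite-rank orthogonal projections $P_\nu$ increasing to $P$. The operators $P_\nu RP_\nu+(P-P_\nu)R_1(P-P_\nu)$ are real, lie between $0$ and $P$, and differ from $R_1$ by operators of finite rank. So they belong to $\cR$. They converge strongly to $R$, and we apply Theorem \ref{thm:closure} to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bands}]
The conditions \eqref{diagram} are necessary, since they hold for band functions by Lemma \ref{lem:nec} and survive uniform limits. Given a band diagram, apply Theorem \ref{thm:closure} to the operator \eqref{target}, to obtain a periodic medium with $\|R_{\ep_\eta}-R\|\le6\sigma$. By continuity this bound holds in every fibre with $\theta\ne0$. The min--max principle then gives
\begin{equation}\label{weyl}
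\Bigl|\frac1{1+\lambda_j^{\ep_\eta}}-\frac1{1+\lambda_j}\Bigr|\le6\sigma,\quad j\le N,\qquad\quad\frac1{1+\lambda_{N+1}^{\ep_\eta}}\le6\sigma,
\end{equation}
on $Q'\setminus\{0\}$, and hence on $Q'$. As $\lambda_N$ is bounded, claim 1) follows for small $\sigma$. Claim 2) is proved in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $t^*:=(b_2,a_3,b_3,\dots,a_N,b_N)$. Let $\mathcal T$ be the closed cube of points $t=(b_2^t,a_3^t,\dots,b_N^t)$ with $|t-t^*|_\infty\le\tau$, where $\tau>0$ is so small that the coordinates of each $t\in\mathcal T$ are positive and increasing. With $\psi(\theta):=\sin^2(\theta_1/2)$, consider the band diagrams
\[
\lambda_1=\lambda_2=b_2^t\,\psi,\qquad\lambda_j=a_j^t+(b_j^t-a_j^t)\,\psi,\quad j=3,\dots,N.
\]
The corresponding operators $R^t$ in \eqref{target} are norm-continuous in $t$. Fix $\sigma$ so small that, for all $t$, the bounds \eqref{weyl} force the errors in the first $N$ band functions to be at most $\tau$, and the next band function to exceed $L$. The operators $M^t$ in \eqref{defM} are also norm-continuous. Since $\mathcal T$ is compact, the convergence in Lemma \ref{lem:low} is uniform in $t$, so one value of $\delta_0$ serves all $t$ in Proposition \ref{prop:reduce}.

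We construct sets $\Omega(t)$ that depend continuously on $t$. By Lemma \ref{lem:library} there are a finite continuous partition of unity $\alpha_i$ on $\mathcal T$ and operators $M^{(i)}$ of the form \eqref{defMI}, with full index sets, such that
\[
\Bigl\|M^t-\sum_i\alpha_i(t)M^{(i)}\Bigr\|<\delta_0/3,\qquad t\in\mathcal T.
\]
Choose $q\in\mathbb N$ with $q^{-1}\sum_i\|M^{(i)}\|<\delta_0/3$. Make a list containing $q$ copies of $q^{-1/2}m$ for each field $m$ used in each $M^{(i)}$, and apply Proposition \ref{prop:synth} to it with accuracy $\delta_0/3$. For $l=1,\dots,q$, let $\Omega_{i,l}$ be the union of all shifts of the wires attached to the $l$th copies of the fields of $M^{(i)}$. This set contributes $q^{-1}M^{(i)}$ to the operator in \eqref{synth}. Denoting by $\{x_1\}$ the fractional part of $x_1$, put
\[
\Omega(t):=\bigcup_{i,l}\bigl\{x\in\Omega_{i,l}:\ \{x_1\}<q\alpha_i(t)-l+1\bigr\}.
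\]
This set is periodic, and its characteristic function is continuous in $t$ in $L^1(Q)$. It contains the sets $\Omega_{i,l}$ with $l\le\lfloor q\alpha_i(t)\rfloor$ and is contained in the union of those with $l\le\lceil q\alpha_i(t)\rceil$.

Fix $\eta$ with $\eta^2\le\min\{\kappa,\delta_0/C_*\}$, and let $\ep^t$ be the permittivity \eqref{twophase} with $\Omega=\Omega(t)$. Since $k_\ep$ is monotone in $\ep$, the estimate \eqref{synth} for the two unions of whole wires implies \eqref{sandwich} for $\ep^t$ and $M^t$. Hence \eqref{weyl} holds for all $t$. The map
\[
F(t):=\bigl(\max\lambda_2^{\ep^t},\ \min\lambda_3^{\ep^t},\ \max\lambda_3^{\ep^t},\ \dots,\ \min\lambda_N^{\ep^t},\ \max\lambda_N^{\ep^t}\bigr)
\]
therefore satisfies $|F(t)-t|_\infty\le\tau$, and it is continuous by Lemma \ref{lem:nec}. By Brouwer's theorem, the map $t\mapsto t^*+t-F(t)$ of $\mathcal T$ into itself has a fixed point, at which $F(t)=t^*$. For this $t$ the first two bands together cover exactly $[0,b_2]$, the $j$th band is $[a_j,b_j]$ for $3\le j\le N$, and the other bands lie above $L$.
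\end{proof}

\begin{remark}\rm
Theorem \ref{thm:bands} gives isolated bands that are almost flat, and bands whose group velocity is negative on a prescribed region. It also prescribes isofrequency surfaces. Let $f$ be a smooth even function on $Q'$, with $f(0)\neq0$, for which zero is a regular value. Take $\lambda_1=0$, $\lambda_2=\sum_i(1-\cos\theta_i)$ and $\lambda_3=\omega^2+f$, where $\omega^2>6+\max|f|$. Applying the theorem with $p=1$, we get a crystal whose entire isofrequency surface at the frequency $\omega$ is isotopic and $C^1$-close to $\{f=0\}$.
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Convergence of the derivatives of the band functions}

We prove claim 2) of Theorem \ref{thm:bands}. Fix an open set $U''\supset U'$ with compact closure in $U$. The fibres $P(\theta)$ and $B(\theta)$ are smooth in the operator norm for $\theta\ne0$, as one sees by conjugating with $e^{\ii\theta\cdot x}$ and differentiating the symbols. We shall use the following consequence of the Landau--Kolmogorov interpolation inequality: a family of operator-valued functions that is bounded in $C^{p+1}(U'')$ and converges uniformly on $U''$ also converges in $C^p(U')$.

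For $\theta\ne0$ let $\cK_\eta(\theta):=A_{\ep_\eta}(\theta)^{-1}P(\theta)$. Its non-zero eigenvalues are $1/\lambda_j^{\ep_\eta}(\theta)$. We have
\begin{equation}\label{fibre}
\cK_\eta(\theta)=B(\theta)S_\eta(\theta)B(\theta),\qquad S_\eta(\theta)[E]:=\min_\varphi\int_Q\ep_\eta|E-\nabla\varphi|^2,
\end{equation}
where $\varphi$ runs over $\theta$-quasiperiodic functions in $H^1_{\rm loc}$. Indeed, if $A_{\ep_\eta}(\theta)H=u$, then $\ep_\eta^{-1}\curl H$ has the form $B(\theta)u-\nabla\varphi$, and this $\varphi$ is the minimiser because $\curl H$ is orthogonal to gradients.

\smallskip
Step 1. \emph{The target.} For the operator \eqref{target}, the definition \eqref{defM} gives
\[
M(\theta)^{1/2}=\sum_{j=1}^N\Bigl(\frac s{\sigma+\lambda_j(\theta)}\Bigr)^{1/2}\langle\,\cdot\,,u_j(\theta)\rangle\,u_j(\theta)+s^{1/2}\bigl((\sigma-\Delta)^{-1/2}(I-P)\bigr)(\theta).
\]
This function is continuous on $Q'$ and smooth on $U$. The non-zero eigenvalues of $(PMP)(\theta)$ are $s/(\sigma+\lambda_j(\theta))$, and they are simple on $U$. Their reciprocals tend to $\lambda_j$ in $C^p(U')$ as $\sigma\to0$. Fix a small $\sigma$ and the corresponding $\delta_0$. By the perturbation theory of simple isolated eigenvalues \cite{Kato}, it suffices to make $\cK_\eta-PMP$ arbitrarily small in $C^p(U')$ while keeping \eqref{sandwich}.

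Let $(f_k)$ be a real orthonormal basis of $[L^2(Q)]^3$ and $g_k(\theta):=M(\theta)^{1/2}f_k$. The operator $M(\theta)^{1/2}$ and its derivatives on $U$ are compact and continuous in $\theta$. Hence $\sum_{k\le K}\langle\,\cdot\,,g_k\rangle g_k$ tends to $M$ as $K\to\infty$, uniformly on $Q'$ and in $C^p(U')$. Mollify each $g_k$ with an even kernel and truncate its Fourier series symmetrically. This gives trigonometric polynomials that approximate $g_k$ in both senses. Since $g_k(-\theta)=\overline{g_k(\theta)}$, they are the Floquet transforms of real compactly supported fields $m_k$.

We thus obtain a periodic operator $M'$ of the form \eqref{defMI}, with $\|M'-M\|<\delta_0/2$ and with $M'-M$ as small as we wish in $C^p(U')$. Fix $M'$, and apply Proposition \ref{prop:synth} with accuracy $\delta'\le\delta_0/2$. Then \eqref{sandwich} holds for small $\eta$. Read in each fibre, \eqref{synth} gives
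\begin{equation}\label{fibreest}
\|\cK_\eta(\theta)-(PM'P)(\theta)\|\le\delta'+C_*\eta^2\|B(\theta)\|^2,\qquad\theta\ne0.
\end{equation}

Step 2. \emph{The limit $\eta\to0$ for fixed wires.} Let $\eta^2\le\kappa$. The wires are disjoint and bounded, so there is a smooth map $\Psi:\RR^3\to\RR^3$ with $\Psi(x+z)=\Psi(x)+z$ that equals $z$ near $T_k+z$, for all $k$ and $z$. In \eqref{fibre} substitute $\varphi=e^{\ii\theta\cdot\Psi}\zeta$, where $\zeta$ is periodic, and put
\[
\mathcal L(\theta)\zeta:=\ep_\eta^{1/2}\bigl(\nabla\zeta+\ii\zeta\nabla(\theta\cdot\Psi)\bigr).
\]
Then
\[
S_\eta(\theta)=e^{\ii\theta\cdot\Psi}\ep_\eta^{1/2}\bigl(I-\mathcal L(\mathcal L^*\mathcal L)^{-1}\mathcal L^*\bigr)\ep_\eta^{1/2}e^{-\ii\theta\cdot\Psi}.
\]
The operator $\mathcal L$ is affine in $\theta$. Since $\nabla\Psi=0$ on $\Omega$ and $\ep_\eta\ge\eta^2$, the Poincar\'e inequality for quasiperiodic functions gives, with norms taken over $Q$,
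\[
\|(\partial_{\theta_i}\mathcal L)\zeta\|\le C\eta\|\varphi\|\le C'\eta\|\nabla\varphi\|\le C'\|\mathcal L(\theta)\zeta\|,\qquad\theta\in U'',
\]
where $C'$ does not depend on $\eta$. Given $\theta_0\in U''$, equip the periodic $H^1$ functions with the norm $\|\mathcal L(\theta_0)\cdot\|$. Then $\mathcal L^*\mathcal L=I$ at $\theta_0$ and $\|\partial_{\theta_i}\mathcal L\|\le C'$. So the derivatives of every order of the projection $\mathcal L(\mathcal L^*\mathcal L)^{-1}\mathcal L^*$ at $\theta_0$ are bounded independently of $\eta$ and $\theta_0$. As $\ep_\eta\le\kappa$, the family $\cK_\eta$ is bounded in $C^{p+1}(U'')$.

As $\eta$ decreases to zero, $S_\eta(\theta)$ decreases, and so converges strongly, to the operator given by
\[
S_0(\theta)[E]=\inf_\varphi\kappa\int_{Q\cap\Omega}|E-\nabla\varphi|^2=\kappa\sum_{k=1}^K\|P_kE\|^2.
\]
Here $E$ is extended quasiperiodically, and $P_k$ is the orthogonal projection in $[L^2(T_k)]^3$ onto the fields whose extension by zero is solenoidal. The second equality holds because $\varphi$ can be chosen freely on each $T_k$. Since $B(\theta)$ is compact, $\cK_\eta(\theta)$ tends in norm to $\cK_0(\theta):=B(\theta)S_0(\theta)B(\theta)$ for all $\theta\neq0$. The derivative bounds make the convergence uniform on $U''$, and by interpolation it holds in $C^p(U')$. By \eqref{fibreest},
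\begin{equation}\label{K0}
\|\cK_0(\theta)-(PM'P)(\theta)\|\le\delta',\qquad\theta\ne0.
\end{equation}

Step 3. \emph{The limit $\delta'\to0$.} All wires $T_k$ lie in the ball $\cB$, which does not depend on $\delta'$. With $\fm$ from Lemma \ref{lem:potential}, put $Z_k:=\kappa^{1/2}\fm P_k$, and let $Z_k(\theta)f$ be the Floquet transform of $Z_kf$. The fields $Z_kf$ are supported in $2\cB$. So $Z_k(\theta)$ is a trigonometric polynomial whose degree is bounded independently of $\delta'$, and whose coefficients have norm at most $\|Z_k\|$. For $J$ in the range of $P_k$ and quasiperiodic $u$, integration by parts gives $\int B(\theta)u\cdot\overline J=\int P(\theta)u\cdot\overline{\fm J}$. Hence
\[
\cK_0(\theta)=P(\theta)\sum_{k=1}^KZ_k(\theta)Z_k(\theta)^*\,P(\theta).
\]
By Lemma \ref{lem:potential}, Parseval's identity and \eqref{K0},
\[
\|Z_kf\|^2\le C\|PZ_kf\|^2=\frac C{|Q'|}\int_{Q'}\|P(\theta)Z_k(\theta)f\|^2\,d\theta\le C\bigl(\|M'\|+\delta'\bigr)\|f\|^2.
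\]
Therefore $\cK_0$ is bounded in $C^{p+1}(U'')$ uniformly in $\delta'$. By \eqref{K0} and interpolation, $\cK_0\to PM'P$ in $C^p(U')$ as $\delta'\to0$. We fix a small $\delta'$. Step 2 then shows that $\cK_\eta-PMP$ is as small as required in $C^p(U')$ for all sufficiently small $\eta$. \qed

\end{document}
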